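\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\WSP}{\textsc{wsp}}
\newcommand{\Pclass}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\WK}{\mathsf{WK[1]}}

\begin{document}

\title{Polynomial Kernels and User Reductions for Workflow Satisfiability with Arbitrary User-Independent Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \textsc{workflow satisfiability problem} (\WSP), $k$ tasks must be assigned to authorized users subject to $m$ constraints. Gutin, Kratsch and Wahlstr\"om determined for which sets $\Gamma$ of \emph{regular} relations \WSP$(\Gamma)$ has a polynomial kernel, and asked for an extension to all \emph{user-independent} relations.

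We give this extension. The dividing property, which we call being \emph{split-closed}, is that any one block of an eligible partition may be refined by any other eligible partition. (1)~If $\Gamma$ is split-closed, then all but $k$ users can be discarded in polynomial time. For infinite $\Gamma$ this requires an effectiveness assumption, which we show cannot be dropped. (2)~Otherwise, one cannot discard all but $\poly(k+m)$ users unless $\Pclass=\NP$, there is no polynomial kernel unless $\NP=\coNP$, and the problem is $\WK$-hard. Under the Exponential Time Hypothesis, the number of users that must be kept is either $k$ or $2^{\Theta(k)}$.

We also prove a kernelization dichotomy for all finite languages whose constraints may refer to a hierarchy of teams and departments of any fixed depth.
\end{abstract}

\section{Introduction}\label{sec:intro}

A workflow consists of tasks, each with a list of users who are authorized to carry it out, together with constraints on the combinations of users that may be chosen. The \textsc{workflow satisfiability problem} (\WSP) asks whether some assignment of users to tasks respects all lists and constraints. Most constraints used in access control are \emph{user-independent}: they depend only on which tasks share a user. Examples are the rules $s_1=s_2$ and $s_1\neq s_2$, and the conditional rules
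\begin{equation}\label{eq:examples}
(s_1=s_2)\to(s_1=s_3),\qquad (s_1=s_2)\to(s_3\neq s_4),\qquad (s_1=s_2)\to(s_3=s_4).
\end{equation}

Wang and Li~\cite{WL} proposed the number $k$ of tasks as a parameter, as it tends to be far smaller than the number $n$ of users. Cohen et al.~\cite{CCGGJ} proved that \WSP{} with user-independent constraints is fixed-parameter tractable, and Gutin and Wahlstr\"om~\cite{GW} gave tight conditional lower bounds on the running time. Crampton et al.~\cite{CGGJW} extended tractability to \emph{class-independent} constraints, which refer to nested groups of users.

Kernels for \WSP{} were first studied by Crampton, Gutin and Yeo~\cite{CGY}, who obtained upper and lower bounds for particular types of constraints. Gutin, Kratsch and Wahlstr\"om~\cite{GKW} then classified the \emph{regular} constraints, that is, the user-independent constraints that can be checked one user at a time. If the sets of tasks that a single user may perform are closed under intersection, then the number of users can be reduced to $k$. If not, there is no polynomial kernel unless the polynomial hierarchy collapses. They left the user-independent case open and offered no conjecture for it. To our knowledge it has remained open. Related work on a fixed finite set of values, such as~\cite{Haviv}, concerns the degree of a polynomial kernel whose existence is automatic.

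Of the rules in~\eqref{eq:examples}, only the first is regular. It will follow from our results that the second allows a polynomial kernel and the third does not. Yet for the third rule the eligible sets are closed under intersection, and the eligible partitions are closed under taking the coarsest common refinement. So neither of these two natural extensions of the condition of~\cite{GKW} is the right one.

\paragraph{Our results.}
Call a user-independent relation \emph{split-closed} if, for any two eligible partitions $P$ and $Q$, cutting a single block of $P$ along $Q$ gives an eligible partition. Theorem~\ref{th:main} shows that this condition separates the languages with polynomial kernels from those without. For regular relations it coincides with the condition of~\cite{GKW}, and the bound of $k$ users is retained in the general case.

The lower bounds are sharper than those of~\cite{GKW} even for regular relations. For reductions that discard users, they need only $\Pclass\neq\NP$. For finite languages no weaker assumption will do, since if $\Pclass=\NP$ one can find a solution and keep its users. The bounds are also exponential. One can always keep fewer than $2^k$ users, and the Exponential Time Hypothesis excludes $2^{o(k)}$ for every language that is not split-closed. For arbitrary kernels we get the corresponding bounds under the nondeterministic versions of these assumptions, using a recent argument of Fomin and Golovach~\cite{FG}.

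For infinite languages the positive side needs an effectiveness assumption, as it does in~\cite{GKW}. We show that this assumption can be removed for Turing kernels, but not for ordinary kernels unless the polynomial hierarchy collapses.

Finally, Theorem~\ref{th:hier} goes beyond user-independence. It classifies all finite languages that are invariant under the symmetries of an organizational hierarchy, including all finite languages of nested class-independent constraints.

The split-closed relations are known in universal algebra: they are the relations preserved by all \emph{bar functions} of Bodirsky, Chen and Pinsker~\cite{BCP}. Our proofs do not use that theory. Our user reduction follows~\cite{CGY,GKW} in first merging tasks and then marking users by a matching. The main new work lies in extracting a hardness gadget from an arbitrary relation that is not split-closed.

\paragraph{Organization.}
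Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:lower} gives sufficient conditions for lower bounds. The user-independent dichotomy is proved in Section~\ref{sec:dich}, and the one for hierarchies in Section~\ref{sec:hier}. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Users are drawn from an infinite set $\cU$. A \emph{plan} on a set $L$ of tasks is a map $L\to\cU$, and a \emph{constraint} $c$ with \emph{scope} $L$ is a set of plans on $L$. An instance $W=(S,U,A,C)$ consists of $k$ tasks $S$, a set $U\subseteq\cU$ of $n$ users, a \emph{list} $A(s)\subseteq U$ for every task $s$, and a set $C$ of $m$ constraints with scopes in $S$. A plan $\pi$ on $S$ is \emph{authorized} if $\pi(s)\in A(s)$ for all $s$, \emph{eligible} if its restriction to each scope belongs to the corresponding constraint, and \emph{valid} if it is both. In our constructions, $U$ is the union of the lists.

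\subsection{Constraint languages and further notation}\label{sec:notation}

An \emph{application} $R(s_1,\dots,s_r)$ of a relation $R\subseteq\cU^r$ is the constraint consisting of all plans $\pi$ on $\{s_1,\dots,s_r\}$ with $(\pi(s_1),\dots,\pi(s_r))\in R$. As in~\cite{GKW}, tasks may be repeated. We regard a tuple as a plan on its set of positions. For a set $\Gamma$ of relations, \WSP$(\Gamma)$ is the problem of deciding whether a valid plan exists when all constraints are applications of relations in $\Gamma$.

A constraint \emph{forces} $s=s'$ if all its plans give $s$ and $s'$ the same user. In that case we may \emph{merge} the two tasks, by substituting $s$ for $s'$ everywhere and intersecting their lists. This preserves the valid plans and the users they employ. A constraint is \emph{reduced} if it is nonempty and forces no equality between distinct tasks.

\paragraph{User-independent and regular relations.}
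Every plan partitions its tasks into \emph{blocks} of tasks with the same user. A relation or constraint is \emph{user-independent} if membership depends only on this partition. The partitions of its plans, and their blocks, are then called \emph{eligible}. It is \emph{regular} if every partition into eligible sets is eligible, and a regular relation is \emph{intersection-closed} if every nonempty intersection of two eligible sets is eligible.

\paragraph{Hierarchies.}
To prove our lemmas only once, we take $\cU=\N^h$ for a fixed \emph{depth} $h\geq1$. A \emph{unit of level $j$}, for $0\leq j\leq h$, is the set of users with a given prefix of length $j$. Its \emph{children} are the units of level $j+1$ that it contains. Children of the same unit are \emph{siblings}, and a unit counts as its own sibling. Units of level $h$ are single users, and units of level $h-1$ are called \emph{teams}.

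Let $\lambda(u,u')$ be the length of the longest common prefix of $u$ and $u'$. The \emph{pattern} of a plan $\pi$ is the matrix of the numbers $\lambda(\pi(s),\pi(s'))$. A relation is \emph{invariant} if membership depends only on the pattern. All relations in this paper are invariant.

A \emph{symmetry} is a permutation of $\cU$ that preserves $\lambda$. Any $\lambda$-preserving bijection between finite sets of users extends to a symmetry, by extending it level by level. If both sets lie in a unit $v$, the symmetry may be chosen to fix all users outside $v$. A \emph{renaming} is a permutation that maps every team to itself; every renaming is a symmetry.

For $h=1$ there is a single team, all users are siblings, every permutation is a renaming, and invariant means user-independent. A reader interested only in Theorem~\ref{th:main} may take $h=1$ throughout.

\paragraph{Well-behaved languages.}
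A set $\Gamma$ of user-independent relations is \emph{well-behaved} if, given an application $c$ and a task $s$ in its scope, one can in polynomial time find an inclusion-minimal eligible set containing $s$, or report that $c$ is empty. Every finite $\Gamma$ is well-behaved. The definition in~\cite{GKW} asks only for \emph{some} eligible superset of a given set, but the algorithm there uses a minimal one. Proposition~\ref{prop:hidden} shows that this difference matters. When speaking of kernels for infinite $\Gamma$ we assume, following~\cite{GKW}, that each constraint of an instance is written with $\poly(k)$ bits.

\subsection{Kernelization and complexity assumptions}

A \emph{compression} of size $f$ is a polynomial-time map from instances with parameter $p$ to equivalent instances of some fixed language, of at most $f(p)$ bits. It is a \emph{kernel} if the target is the problem itself. A \emph{polynomial Turing kernel} is a polynomial-time algorithm for the problem that may query an oracle on instances of size $\poly(p)$.

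A \emph{selection of $f$ users} is a polynomial-time algorithm that finds a set $U'\subseteq U$ of at most $f$ users such that, if the instance has a valid plan, then it has one using only $U'$. A selection of $\poly(k)$ users gives a polynomial kernel in $k+m$. For finite $\Gamma$ it gives one in $k$, as there are only $\poly(k)$ distinct constraints.

A \emph{polynomial parametric transformation} (PPT) is a polynomial-time reduction that increases the parameter at most polynomially. Hermelin et al.~\cite{HKSWW} introduced the class $\WK$ and conjectured that its hard problems have no polynomial Turing kernels. They showed that the following problems are $\WK$-complete under PPTs: \textsc{hitting set} parameterized by the number of sets, and the problem of detecting a clique of size $\ell$ in an $N$-vertex graph, parameterized by $\ell\log N$.

The Exponential Time Hypothesis (ETH) states that, for some $\varepsilon>0$, satisfiability of 3-CNF formulas with $\nu$ variables cannot be decided in time $\Oh(2^{\varepsilon\nu})$. Its nondeterministic version NETH (cf.~\cite{CGIMPS}) states the same for nondeterministic algorithms that accept the unsatisfiable formulas. By the sparsification lemma~\cite{IPZ}, for each $\varepsilon>0$ a 3-CNF formula can be rewritten in time $2^{\varepsilon\nu}\poly(\nu)$ as a disjunction of at most $2^{\varepsilon\nu}$ 3-CNF formulas on the same variables, each with $\Oh_\varepsilon(\nu)$ clauses.

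\section{Lower bounds for kernels and selections}\label{sec:lower}

All our exponential and superpolynomial bounds come from one kind of reduction. Let $\varphi$ be a 3-CNF formula with $\nu$ variables, and let $|\varphi|$ be its number of variables plus clauses. A string $d\in\{0,1\}^i$, read as an assignment to the first $i$ variables, is \emph{good} if it extends to a satisfying assignment.

A \emph{prefix encoding} for $\Gamma$ is a polynomial-time algorithm that takes $\varphi$ and a nonempty set $D\subseteq\{0,1\}^i$, where $1\leq i\leq\nu$, and outputs an instance $W(\varphi,D)$ of \WSP$(\Gamma)$ such that
\begin{itemize}
\item $k+m=\Oh(|\varphi|)$, regardless of $D$;
\item a designated task $x$ has a list of distinct users $u_d$, one for each $d\in D$;
\item there is a valid plan with $\pi(x)=u_d$ if and only if $d$ is good.
\end{itemize}
Part (b) of the next lemma uses the collision argument of Fomin and Golovach~\cite{FG}. We include the argument because we also need it for exponential size bounds.

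\begin{lemma}\label{lem:prefix}
Suppose that $\Gamma$ has a prefix encoding. Then \WSP$(\Gamma)$ has
\begin{enumerate}
\item[(a)] no selection of $\poly(k+m)$ users unless $\Pclass=\NP$, and none of $2^{o(k+m)}$ users unless ETH fails;
\item[(b)] no compression of size $\poly(k+m)$ unless $\NP=\coNP$, and none of size $2^{o(k+m)}$ unless NETH fails.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\varphi$, let $b$ bound the number of selected users, or of output bits, on all instances $W(\varphi,D)$. Starting from the empty string, we maintain a set $D$ of strings that contains a good string whenever $\varphi$ is satisfiable. In each of $\nu$ rounds we extend every string by one bit in both ways, and then prune $D$ to at most $b+1$ strings. At the end we evaluate $\varphi$ on the remaining strings, if any.

For (a), run the selection on $W(\varphi,D)$ and keep those $d$ for which $u_d$ is selected. If $D$ contains a good string, then some valid plan uses only selected users. It assigns to $x$ a user $u_d$ with $d$ good, so a good string survives.

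For (b), suppose that $|D|\geq b+2$. The nonempty subsets of $D$ outnumber the strings of at most $b$ bits. Hence there are distinct nonempty $D_1,D_2\subseteq D$ such that $W(\varphi,D_1)$ and $W(\varphi,D_2)$ have the same compression. Guess such a pair, ordered so that $D_1\not\subseteq D_2$, verify it, and delete some $d\in D_1\setminus D_2$. If $d$ is good, then both instances are yes-instances, so $D_2$ contains a good string, which survives. Repeat until $|D|\leq b+1$. Some computation path passes all the checks, and every such path decides $\varphi$ correctly.

Both algorithms take time $(b+|\varphi|)^{\Oh(1)}$, which proves the claims about polynomial bounds. For a bound $2^{o(k+m)}$, fix $\varepsilon>0$ and sparsify first. Each resulting formula gives $k+m=\Oh_\varepsilon(\nu)$, so we may take $b=\Oh_\varepsilon(2^{\varepsilon\nu})$. The total time is $\Oh_\varepsilon(2^{K\varepsilon\nu})$ with $K$ independent of $\varepsilon$. This contradicts ETH in case (a) and NETH in case (b).
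\end{proof}

We say that $\Gamma$ \emph{implements clauses} if there are teams $T,T'$, possibly equal, for which the following can be done in polynomial time. We are given tasks $x,y$ with disjoint lists $X\subseteq T$ and $Y\subseteq T'$, and subsets $E\subseteq X$ and $F\subseteq Y$. We must construct $\Oh(1)$ new tasks with lists, and $\Oh(1)$ constraints over $\Gamma$ on these tasks and $x,y$, so that an authorized plan $\pi$ on $\{x,y\}$ extends to a valid plan of this gadget if and only if
\[
\pi(x)\in E\quad\text{or}\quad\pi(y)\in F.
\]
Different gadgets have disjoint sets of new tasks, so they do not interfere with each other even if they share users.

\begin{lemma}\label{lem:clauses}
If $\Gamma$ implements clauses, then it has a prefix encoding, and \WSP$(\Gamma)$ is $\WK$-hard under the parameter $k+m$.
\end{lemma}

\begin{proof}
In both constructions, the users taken from $T$ are distinct from those taken from $T'$.

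Let $\varphi$ and $D\subseteq\{0,1\}^i$ be given. Create the task $x$ with list $\{u_d:d\in D\}\subseteq T$. For each clause $\kappa$ of $\varphi$, create a task $x_\kappa$ whose list is a copy in $T$ of the literals of $\kappa$. For the $j$th variable, create a task $y_j$ whose list is a copy in $T'$ of $\{0,1\}$. Impose the following conditions by gadgets:
\begin{enumerate}
\item for $j\leq i$ and $e\in\{0,1\}$: $\pi(x)\in\{u_d:d_j\neq e\}$ or $\pi(y_j)=e$;
\item for each literal $l$ of a clause $\kappa$, on the $j$th variable, say: $\pi(x_\kappa)\neq l$ or $\pi(y_j)$ makes $l$ true.
\end{enumerate}
These say that the $y_j$ extend the string chosen by $x$, and that each $x_\kappa$ chooses a true literal. There are $\Oh(|\varphi|)$ gadgets, so this is a prefix encoding.

Next, consider the question whether sets $E_1,\dots,E_t\subseteq V$ can be hit by at most $\ell$ elements. We may assume $1\leq\ell\leq t$, as the other cases are trivial. Create tasks $x_1,\dots,x_\ell$ whose list is a copy of $V$ in $T$, and tasks $y_1,\dots,y_t$ whose list is a copy of $\{1,\dots,\ell\}$ in $T'$. For all $i$ and $j$, require $\pi(x_j)\in E_i$ or $\pi(y_i)\neq j$. A choice of users for the $x_j$ extends to a valid plan exactly if it hits every $E_i$. Since $k+m=\Oh(t^2)$, this is a PPT.
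\end{proof}

\section{A dichotomy for user-independent constraints}\label{sec:dich}

A user-independent relation is \emph{split-closed} if, for all eligible partitions $P,Q$ and every block $B\in P$, the partition
\begin{equation}\label{eq:split}
(P\setminus\{B\})\cup\{B\cap B' : B'\in Q,\ B\cap B'\neq\emptyset\}
\end{equation}
is eligible. A language is split-closed if all its relations are. For a regular relation, \eqref{eq:split} is eligible exactly if its blocks $B\cap B'$ are. Hence a regular relation is split-closed if and only if it is intersection-closed.

\begin{theorem}\label{th:main}
Let $\Gamma$ be a possibly infinite set of user-independent relations.
\begin{enumerate}
\item If $\Gamma$ is split-closed and well-behaved, then \WSP$(\Gamma)$ has a selection of $k$ users. Hence it has a polynomial kernel in $k+m$, and in $k$ if $\Gamma$ is finite.
\item If some $R\in\Gamma$ is not split-closed, then already \WSP$(R)$
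\begin{enumerate}
\item has no selection of $\poly(k+m)$ users unless $\Pclass=\NP$, and none of $2^{o(k+m)}$ users unless ETH fails;
\item has no compression of size $\poly(k+m)$ unless $\NP=\coNP$, and none of size $2^{o(k+m)}$ unless NETH fails;
\item is $\WK$-complete under each of the parameters $k$ and $k+m$.
\end{enumerate}
\item In all cases, \WSP$(\Gamma)$ has a selection of $2^k-1$ users.
\end{enumerate}
\end{theorem}

The bound in part~1 is best possible, as is shown by $k$ unconstrained tasks with disjoint nonempty lists. Parts 1 and 3 are proved in Section~\ref{sec:upper}. Section~\ref{sec:switch} describes a configuration that implements clauses, and Section~\ref{sec:find} finds it in every relation that is not split-closed, which gives part~2. Section~\ref{sec:infinite} examines the assumption on infinite languages.

We first extend \eqref{eq:split} to arbitrary depth. Let $\alpha,\beta$ be plans on $L$, let $v$ be a unit of level $j\geq1$, and put $B=\alpha^{-1}(v)$. A sibling of $v$ is \emph{free} if it contains no user of $\alpha(L\setminus B)$. Divide $B$ into groups, placing $s$ and $s'$ together when $\alpha(s)=\alpha(s')$ and $\beta(s)=\beta(s')$. To \emph{split $\alpha$ at $v$ by $\beta$} is to reassign each group to a single user, with different groups in different free siblings of $v$, leaving $\alpha$ unchanged outside $B$. To \emph{shatter $\alpha$ at $v$} is to do the same with every task of $B$ in a group of its own. In both cases, the resulting pattern does not depend on the choices made.

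A relation or constraint is \emph{closed under splitting at level $j$} if, whenever it contains $\alpha$ and $\beta$, it contains these splits for all units $v$ of level $j$. It is \emph{split-closed} if this holds for $j=1,\dots,h$. For $h=1$ this is the definition above. These properties pass from a relation to its applications, because positions holding the same task are never separated.

\subsection{A user reduction for split-closed constraints}\label{sec:upper}

Once forced equalities have been removed, splitting gives shattering.

\begin{lemma}\label{lem:inj}
Let $c$ be reduced and closed under splitting at level $h$. For every $\alpha\in c$ there is an injective plan in $c$ that puts each task in the same team as $\alpha$ does. If $c$ is split-closed, then it is closed under shattering.
\end{lemma}

\begin{proof}
If distinct tasks $s,s'$ share a user in $\alpha$, split $\alpha$ at this user by a plan of $c$ that separates $s$ from $s'$. This preserves teams and increases the number of blocks, so repeating it yields the injective plan. Splitting by an injective plan is the same as shattering.
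\end{proof}

We use K\"onig's theorem in the following form, familiar from crown reductions.

\begin{lemma}\label{lem:konig}
Let $M$ be a maximum matching in a bipartite graph with sides $V_1,V_2$. There is a set $Z\subseteq V_2$ of matched vertices such that every vertex of $V_1$ with a neighbor outside $Z$ is matched to a vertex outside $Z$.
\end{lemma}

\begin{proof}
A minimum vertex cover consists of exactly one end of each edge of $M$. Let $Z$ be its part in $V_2$. A vertex of $V_1$ with a neighbor outside $Z$ belongs to the cover. It is therefore matched, and its partner is not in the cover.
\end{proof}

\begin{lemma}\label{lem:select}
Instances in which every constraint is reduced and split-closed have a selection of $k^h$ users.
\end{lemma}

\begin{proof}
Mark the unit $\cU$ of level $0$. For $j=1,\dots,h$ and each marked unit $w$ of level $j-1$, form the bipartite graph that joins a task $s$ to each child of $w$ meeting $A(s)$. Compute a maximum matching $M_w$, and mark the matched children. At most $k^j$ units of level $j$ are marked. We select the marked users.

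A shattering of a plan on $S$ restricts to a shattering on every scope. Thus, by Lemma~\ref{lem:inj}, shattering preserves eligibility. Suppose that the instance has a valid plan. We show by induction on $j$ that it has one whose users lie in marked units of level $j$. This is trivial for $j=0$.

Take such a plan for $j-1$, and treat the marked units $w$ of level $j-1$ in turn. Let $Z$ be given by Lemma~\ref{lem:konig} for $M_w$, and let $B$ be the set of tasks assigned into children of $w$ outside $Z$. Each $s\in B$ is matched to a child $v_s\notin Z$; reassign $s$ to a user in $A(s)\cap v_s$. The units $v_s$ are distinct and contain no user of a task outside $B$. So the new plan has the pattern obtained by shattering, one after another, the children outside $Z$ that the old plan used. It is therefore valid, and within $w$ it uses only marked children.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, parts 1 and 3]
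For part~1, let $c$ be a constraint and $B$ a minimal eligible set containing a task $s$. By~\eqref{eq:split}, the intersection of $B$ with any eligible set containing $s$ is eligible, and so equals $B$. Hence $B$ consists exactly of the tasks that $c$ forces to equal $s$. We can thus detect forced equalities, and we merge tasks until none remain. If a constraint becomes empty, there is no valid plan and we select nobody. Otherwise Lemma~\ref{lem:select} applies with $h=1$, and the users it selects also serve for the original instance.

For part~3, we may assume $n\geq2^k$. In polynomial time, join each nonempty set $B\subseteq S$ to the users authorized for all its tasks, compute a maximum matching, and select the matched users. Take $Z$ from Lemma~\ref{lem:konig}. Given a valid plan, move every block whose user lies outside $Z$ to its matching partner. These partners are distinct and lie outside $Z$, so the partition is unchanged. The new plan is valid and uses only selected users.
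\end{proof}

\subsection{Switches and implementations}\label{sec:switch}

Let $\Omega$ be a subset of a team, with a distinguished user $*\in\Omega$. For a plan $\delta$, let $\delta^\Omega$ be obtained by replacing every user of $\Omega$ by $*$. We call $\delta$ an \emph{$\Omega$-mixture} of plans $\alpha$ and $\gamma$ if $\delta^\Omega(s)\in\{\alpha(s),\gamma(s)\}$ for every task $s$. Thus $*$ acts as a wildcard for $\Omega$.

A \emph{switch} for a constraint $c$ consists of plans $\alpha,\gamma\in c$, tasks $a,b,z$, and an infinite set $\Omega\ni *$ as above, such that:
\begin{enumerate}
\item[(S1)] $\alpha(a)=\alpha(b)=\gamma(a)=*\neq\gamma(b)$, and neither plan uses any other user of $\Omega$;
\item[(S2)] $\gamma(z)\notin\{\alpha(z),*\}$, and if $\alpha(z)=*$, then $\gamma$ gives the user $\gamma(z)$ to no other task;
\item[(S3)] every $\Omega$-mixture $\delta\in c$ of $\alpha$ and $\gamma$ with $\delta^\Omega(z)=\alpha(z)$ has $\delta(a)=\delta(b)$.
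\end{enumerate}
Informally, $z$ turns the equality $a=b$ on and off. The conditions imply $a\notin\{b,z\}$, but they allow $b=z$. We obtain a clause by joining two switches at $z$ so that one of them is always on.

\begin{lemma}\label{lem:double}
If an application $c$ of $R$ has a switch, then $\{R\}$ implements clauses.
\end{lemma}

\begin{proof}
Put $p=\alpha(z)$ and $q=\gamma(z)$. Applying a symmetry that exchanges $p$ and $q$ gives a second switch $\alpha',\gamma',\Omega',*'$, with $\alpha'(z)=q$ and $\gamma'(z)=p$. Note that $p=*$ if and only if $q=*'$. Let $T$ and $T'$ be the teams containing $\Omega$ and $\Omega'$.

Let $x,y,X,Y,E,F$ be given. After applying one renaming to both switches, we may assume that $X\subseteq\Omega$ and $Y\subseteq\Omega'$, and that none of the four plans uses a user of $X\cup Y$. The gadget consists of two copies of $c$ that share only the task $z$.
\begin{itemize}
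\item In the first copy, $x$ plays the role of $a$. Each task $s\notin\{a,z\}$ has the list $\{\alpha(s),\gamma(s)\}$, in which $*$ is replaced by all users of $X$, or by all users of $E$ if $s=b$.
\item The second copy is defined in the same way from $y,Y,F$ and the second switch.
\item The list of $z$ is $\{p,q\}$ if $p\neq*$, and $E\cup F$ if $p=*$.
\end{itemize}

Let $\pi$ be a valid plan of the gadget. By the symmetry between the copies, we may assume that $\pi(z)=p$ or $\pi(z)\in E$. Then the restriction of $\pi$ to the first copy satisfies the hypothesis of (S3). Hence $\pi(x)=\pi(b)\in X\cap A(b)=E$.

Conversely, let $\pi(x)\in X$ and $\pi(y)\in Y$ satisfy the clause; by symmetry, assume $\pi(x)\in E$. On the first copy use $\alpha$, with $*$ renamed to $\pi(x)$. On the second use $\gamma'$, with $*'$ renamed to $\pi(y)$. If $p\neq*$, both plans give $z$ the user $p$. If $p=*$, then $\gamma'$ uses $p$ only at $z$, by (S2), and we rename this user to its teammate $\pi(x)$ in the second copy as well. In either case the plans agree on $z$ and satisfy their constraints. They are authorized, because $\pi(x)\in E$ and $\gamma'(b)\neq*'$.
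\end{proof}

\subsection{Kernel lower bounds for non-split-closed constraints}\label{sec:find}

We begin by showing that a smallest obstruction to shattering holds a set of tasks together.

\begin{lemma}\label{lem:tie}
Suppose that $R$ is not closed under splitting at level $j$. Then there are a reduced application $c$ of $R$, a plan $\alpha\in c$ and a unit $v$ of level $j$ such that $B=\alpha^{-1}(v)$ has at least two tasks and the following holds.
\begin{enumerate}
\item[(T)] If $\delta\in c$ agrees with $\alpha$ outside $B$ and maps $B$ into free siblings of $v$, then it maps $B$ into a single sibling.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two tuples of $R$ such that a split of the first by the second, at level $j$, lies outside $R$. Let $c$ be the application in which two positions hold the same task exactly if they are equal in the first tuple and also in the second. Both tuples give plans in $c$, and any two tasks are separated by one of them. So $c$ is reduced, and the offending split becomes a shattering.

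Among all $\alpha\in c$ and units $v$ of level $j$ for which shattering $\alpha$ at $v$ leaves $c$, choose a pair with $B=\alpha^{-1}(v)$ smallest. Then $|B|\geq2$, as otherwise shattering would preserve the pattern. Suppose that a plan $\delta$ as in (T) spreads $B$ over several free siblings. Each of them holds fewer than $|B|$ tasks, so we may shatter them one after another without leaving $c$. The result is a shattering of $\alpha$ at $v$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:find}
If $R$ is not closed under splitting at level $h$, then some application of $R$ has a switch.
\end{lemma}

\begin{proof}
Let $c$ be the reduced application given by Lemma~\ref{lem:tie} for $j=h$, and let $L$ be its scope.

\emph{Case 1: no plan in $c$ is injective.}
Let $J\subseteq L$ be a minimal set on which no plan of $c$ is injective. Since $c$ is reduced, $|J|\geq3$. For each $s\in J$, some plan of $c$ is injective on $J\setminus\{s\}$. This plan identifies exactly one pair of tasks in $J$, and the pair contains $s$.

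Let $\alpha$ be one such plan, with pair $\{a,b\}$. Choose $z\in J\setminus\{a,b\}$, and let $\gamma$ be such a plan with pair $\{z,z'\}$. Exchanging the names of $a$ and $b$ if necessary, assume $z'\neq a$. By applying a symmetry and then a renaming to $\gamma$, we arrange that $\gamma(a)=\alpha(a)=:*$ and that the two plans have no other user in common. Let $\Omega$ consist of $*$ and its teammates that neither plan uses. Within $J$, the user $*$ is given by $\alpha$ only to $a$ and $b$, and by $\gamma$ only to $a$. This yields (S1) and (S2).

Let $\delta$ be as in (S3). There are distinct $s,s'\in J$ with $\delta(s)=\delta(s')$; put $u=\delta^\Omega(s)$. Suppose that $u\neq*$. Then $u$ is used by exactly one of $\alpha$ and $\gamma$, and that plan gives it to both $s$ and $s'$. This plan is not $\alpha$, whose only pair in $J$ has the user $*$. Nor is it $\gamma$, whose only pair in $J$ contains $z$, while $\delta^\Omega(z)=\alpha(z)\neq\gamma(z)$. Hence $u=*$, and so $\{s,s'\}=\{a,b\}$. This proves (S3).

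\emph{Case 2: $c$ contains an injective plan $\beta$.}
Take $\alpha$, $v=\{*\}$ and $B$ from Lemma~\ref{lem:tie}, and choose distinct $a,b\in B$. As before, arrange that $\beta(a)=*$ and that $\alpha$ and $\beta$ have no other user in common. Let $\Omega_0$ consist of $*$ and its teammates that neither plan uses. For an $\Omega_0$-mixture $\delta$ of $\alpha$ and $\beta$, put
\[
I(\delta)=\{s\in L:\delta^{\Omega_0}(s)=\alpha(s)\}.
\]
Among these mixtures, choose $\gamma\in c$ with $\gamma(a)\neq\gamma(b)$ and with $I(\gamma)$ maximal; the plan $\beta$ is a candidate. By renaming within $\Omega_0$, assume $\gamma(a)=*$.

If $I(\gamma)=L$, then $\gamma$ agrees with $\alpha$ outside $B$ and maps $B$ into $\Omega_0$, all of whose users are free. This contradicts (T). So we can choose $z\notin I(\gamma)$. Then $z\neq a$, and therefore $\gamma(z)=\beta(z)\neq*$. This user is not used by $\alpha$, and since $\beta$ is injective, $\gamma$ gives it to no other task. Thus (S2) holds. Obtain $\Omega$ from $\Omega_0$ by deleting the users other than $*$ that $\gamma$ uses. Then (S1) holds.

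Finally, let $\delta$ be as in (S3). As $\Omega\subseteq\Omega_0$, we have $\delta^{\Omega_0}(s)\in\{\alpha(s),\gamma^{\Omega_0}(s)\}$ for all $s$. Hence $\delta$ is an $\Omega_0$-mixture of $\alpha$ and $\beta$ with $I(\delta)\supseteq I(\gamma)\cup\{z\}$. The maximality of $I(\gamma)$ gives $\delta(a)=\delta(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, part 2]
By Lemmas~\ref{lem:find} and~\ref{lem:double} with $h=1$, the language $\{R\}$ implements clauses. Lemmas~\ref{lem:clauses} and~\ref{lem:prefix} give (a), (b) and the hardness in (c).

For membership in $\WK$, let $r$ be the arity of $R$. By part~3 and the removal of duplicates, we may assume $n<2^k$ and $m\leq k^r$. Create a vertex for each task with each of its authorized users, and for each constraint with each of its plans into $U$. Join two vertices if they come from different tasks or constraints and agree on their common tasks. Valid plans correspond to cliques of size $k+m$. The graph has $N\leq(k+m)n^r$ vertices, so $(k+m)\log N=\poly(k)$.
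\end{proof}

\subsection{On infinite languages}\label{sec:infinite}

Well-behavedness was used only to recognize empty constraints and forced equalities. A Turing kernel can leave this to its oracle.

\begin{proposition}\label{prop:turing}
Let $\Gamma$ be any split-closed set of user-independent relations. Then \WSP$(\Gamma)$ can be solved in polynomial time with oracle queries to instances of \WSP$(\Gamma)$ that have at most $k$ tasks, $k$ users and $m$ constraints.
\end{proposition}

\begin{proof}
For a constraint $c$ with scope $L$, take the instance with tasks $L$, the single constraint $c$, and all lists equal to $\{1,\dots,|L|\}$. It has a valid plan exactly if $c$ is nonempty. With the lists of $s$ and $s'$ changed to $\{1\}$ and $\{2\}$, it has one exactly if $c$ does not force $s=s'$. Using these queries, select $k$ users as in Section~\ref{sec:upper}, and then query the resulting instance.
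\end{proof}

For ordinary kernels the assumption cannot be removed, even for regular relations. The language below satisfies the literal definition of well-behavedness in the arXiv version of~\cite{GKW}. So the theorem there should also be read with minimal eligible supersets; its statement for finite languages is unaffected.

\begin{proposition}\label{prop:hidden}
There is a set $\Gamma$ of regular, intersection-closed relations with the following properties. Each relation has a code of length polynomial in its arity. For each application, one can in polynomial time test sets and partitions for eligibility and find an eligible superset of any set. Yet \WSP$(\Gamma)$ has no compression of size $\poly(k+m)$ unless $\coNP\subseteq\NP/\poly$.
\end{proposition}

\begin{proof}
For every 3-CNF formula $\varphi$ with at most one satisfying assignment, $\Gamma$ contains a relation $R_\varphi$, coded by $\varphi$. Its set $L$ of positions consists of the $2\nu$ literals and one further position $x$. The partition $\{L\}$ is eligible. If an assignment $w$ satisfies $\varphi$, then $\{B_w,L\setminus B_w\}$ is also eligible, where $B_w$ consists of $x$ and the literals true under $w$. No other partition is eligible. This relation is regular and intersection-closed. Eligibility is tested by reading off $w$ and evaluating $\varphi$, and the whole scope is always an eligible superset.

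Given $D$, apply $R_\varphi$ to distinct tasks. For each $d\in D$, authorize a user $u_d$ for $x$ and for all literals that $d$ does not falsify. Authorize one more user for all literals, but not for $x$. Nobody is authorized for all of $L$. Hence a valid plan with $\pi(x)=u_d$ exists exactly if $d$ is good, and we have a prefix encoding for these formulas. Given a polynomial compression, the proof of Lemma~\ref{lem:prefix}(b) now yields a nondeterministic algorithm that accepts all unsatisfiable formulas and rejects all uniquely satisfiable ones. We clock it to run in polynomial time on every input.

By Valiant and Vazirani~\cite{VV}, there is a randomized polynomial-time map on 3-CNF formulas that preserves unsatisfiability and turns a satisfiable formula into a uniquely satisfiable one with inverse polynomial probability. Repeat it polynomially often and, by a union bound, fix as advice random bits that succeed for all satisfiable formulas of a given length. A formula is then unsatisfiable exactly if our algorithm accepts all its images.
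\end{proof}

\section{A dichotomy for organizational hierarchies}\label{sec:hier}

We now allow any fixed depth $h$. A class-independent constraint in the sense of~\cite{CGGJW} depends only on which tasks share a unit of one given level. Invariant relations include these, and may also relate several levels to each other.

One new phenomenon appears: a language may make no real use of the lowest level. For $h\geq2$, call $R$ \emph{flat} if it contains every tuple that satisfies the equalities forced by $R$ and has, position by position, the same teams as some tuple of $R$. Replacing users by their teams turns $R$ into an invariant relation $R^\uparrow$ of depth $h-1$. Starting from $\Gamma$, apply this operation to all relations for as long as the depth is at least $2$ and all relations are flat. We call the result the \emph{essential part} of $\Gamma$.

\begin{theorem}\label{th:hier}
Let $\Gamma$ be a finite set of invariant relations of depth $h$. If its essential part is split-closed, then \WSP$(\Gamma)$ has a selection of $k^h$ users and a polynomial kernel in $k$. Otherwise, the lower bounds (a) and (b) of Lemma~\ref{lem:prefix} hold for \WSP$(\Gamma)$.
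\end{theorem}

For example, let $h=2$ and write $\sim$ for membership in the same team. The language $\{=,\neq,\not\sim\}$ is split-closed, and $\{=,\sim,\not\sim\}$ has essential part $\{=,\neq\}$. Both have polynomial kernels, whereas $\{\sim,\neq\}$ falls on the hard side. So hardness may now need two relations, and the next lemma shows how they combine.

\begin{lemma}\label{lem:hier}
Let $h\geq2$. If $\Gamma$ is not split-closed and contains a relation that is not flat, then it has a prefix encoding.
\end{lemma}

\begin{proof}
Let $j$ be the largest level at which some relation of $\Gamma$ is not closed under splitting. If $j=h$, apply Lemmas~\ref{lem:find}, \ref{lem:double} and~\ref{lem:clauses}. So assume $j<h$. We build a gadget for $\neq$ within a team, and another that keeps two tasks in the same unit of level $j$. We then give each string of $D$ a unit of its own.

\emph{Disequality.}
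Take a relation that is not flat, and identify the positions that it forces to be equal. This gives a reduced application $c'$ and plans $\gamma\in c'$ and $\gamma'\notin c'$ with the same teams. By Lemma~\ref{lem:inj}, we may take $\gamma$ to be injective. From $\gamma$ we can reach the pattern of $\gamma'$ by repeatedly uniting two blocks whose users are teammates. Some step leaves $c'$. Hence there are $\delta\in c'$ and distinct teammates $p,q$, both used by $\delta$, such that replacing $q$ by $p$ gives a plan outside $c'$.

Let $y,y'$ be tasks whose lists lie in a team $T$. Move $\delta$ by a symmetry so that $p,q\in T$ and $\delta$ avoids both lists. In a copy of $c'$, substitute $y$ for all tasks in $\delta^{-1}(p)$ and $y'$ for all tasks in $\delta^{-1}(q)$, and give every other task $s$ the list $\{\delta(s)\}$. This gadget is satisfied exactly if $y$ and $y'$ have different users.

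\emph{A common unit.}
Take $c,\alpha,v,B$ from Lemma~\ref{lem:tie} for level $j$, and distinct $a,b\in B$. Since $c$ is reduced, some plan of $c$ separates $a$ from $b$. Split $\alpha$ by this plan at the child of $v$ containing $\alpha(a)$. By the choice of $j$, the result lies in $c$. It is unchanged outside $B$ and still maps $B$ into $v$, so (T) remains true. We may therefore assume that $\lambda(\alpha(a),\alpha(b))=j$.

\emph{One string.}
Identify the literals of $\varphi$ with users of a team inside $v$. Create a task for each variable, whose list consists of its two literals, and a task for each clause, whose list consists of the literals of the clause. Use disequality gadgets to make each clause task differ from the tasks of its variables. If we read a variable task as choosing the false literal, then exactly the satisfying assignments extend to valid plans. Each list constructed so far either lies in $v$ or is a single user outside $v$. Call the tasks of the first kind \emph{inner}.

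Add a task $x$ with list $\{u\}$, where $u$ lies in a child of $v$ that contains no user introduced so far. For each inner task $y$, add a copy of $c$ with $x$ as $a$, with $y$ as $b$, and with new tasks elsewhere. A task $s\notin B$ of this copy has the list $\{\alpha(s)\}$. For each $u'\in A(y)$ we have $\lambda(u,u')=j$, so there is a symmetry $\rho$ that fixes all users outside $v$ and maps $\alpha(a),\alpha(b)$ to $u,u'$. Put $\rho(\alpha(s))$ into the list of each $s\in B\setminus\{a,b\}$. The new constraint can then be satisfied for every authorized user of $y$.

For $d\in D$, obtain $W_d$ by restricting the lists of the variable tasks according to $d$, and denote its lists by $A_d$. Then $W_d$ has a valid plan exactly if $d$ is good.

\emph{All strings.}
Choose distinct siblings $v_d$ of $v$, for $d\in D$, that contain no user introduced so far. Let $\tau_d$ be a symmetry that exchanges $v$ with $v_d$ and fixes all other users. The instance $W(\varphi,D)$ has the tasks and constraints above, and the lists
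\[
A(s)=\bigcup_{d\in D}\tau_d(A_d(s)).
\]
Put $u_d=\tau_d(u)$. The construction takes polynomial time, and $k+m=\Oh(|\varphi|)$.

The symmetry $\tau_d$ maps a valid plan of $W_d$ to a valid plan with $\pi(x)=u_d$. Conversely, let $\pi$ be valid with $\pi(x)=u_d$. On each copy of $c$, it agrees with $\alpha$ outside $B$ and maps $B$ into free siblings of $v$. By (T), it maps $B$ into $v_d$. Every task whose list in $W_d$ lies in $v$ belongs to the set $B$ of some copy, and all other tasks have their original singleton lists. Hence $\tau_d^{-1}\circ\pi$ is a valid plan of $W_d$, and $d$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hier}]
We show by induction on $h$ that $\Gamma$ has a selection of $k^h$ users in the first case and a prefix encoding in the second. Lemma~\ref{lem:prefix} then completes the proof.

Suppose first that $\Gamma$ is its own essential part. If it is split-closed, merge tasks until all constraints are reduced or one is empty; this takes polynomial time because $\Gamma$ is finite. Then apply Lemma~\ref{lem:select}, or select nobody if a constraint is empty. If $\Gamma$ is not split-closed, use Lemmas~\ref{lem:find}, \ref{lem:double} and~\ref{lem:clauses} for $h=1$, and Lemma~\ref{lem:hier} for $h\geq2$.

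Otherwise $h\geq2$ and all relations are flat. The language $\Gamma^\uparrow=\{R^\uparrow:R\in\Gamma\}$ has the same essential part as $\Gamma$, so it suffices to transfer both conclusions from $\Gamma^\uparrow$ to $\Gamma$.

Given an instance over $\Gamma$, merge any two tasks that occupy positions forced to be equal by a relation. By flatness, eligibility now depends only on teams. Replace each relation $R$ by $R^\uparrow$ and each list by the set of teams that it meets, and select at most $k^{h-1}$ teams. For each selected team and each task, keep one authorized user of that team if there is one. This is a selection of $k^h$ users.

Given an instance over $\Gamma^\uparrow$, replace each of its users $t\in\N^{h-1}$ by $(t,1)\in\N^h$, and each $R^\uparrow$ by $R$. Positions forced to be equal by $R$ are equal in every tuple of $R^\uparrow$. By flatness, the valid plans of the two instances therefore correspond, and a prefix encoding for $\Gamma^\uparrow$ gives one for $\Gamma$.
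\end{proof}

\section{Conclusion}\label{sec:concl}

\begin{table}[t]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
& split-closed & not split-closed\\
\midrule
selection of $\poly(k)$ users & yes & no, unless $\Pclass=\NP$\\
optimal number of selected users & $k$ & $2^{\Theta(k)}$, under ETH\\
polynomial kernel & yes & no, unless $\NP=\coNP$\\
optimal kernel size & $k^{\Oh(1)}$ & $2^{\Theta(k)}$, under NETH\\
polynomial Turing kernel & yes & problem is $\WK$-hard\\
\bottomrule
\end{tabular}
\caption{Results for finite user-independent languages under the parameter $k$.}\label{tab:overview}
\end{table}

We have determined which user-independent languages give \WSP{} a polynomial kernel, answering the question of Gutin, Kratsch and Wahlstr\"om; see Table~\ref{tab:overview}. After inessential levels are removed, the same condition classifies finite languages over hierarchies of any fixed depth.

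Our results do not determine the optimal degree of the kernel for a given split-closed language, or the base of the exponential for the other languages. It also remains open which of the languages covered by Lemma~\ref{lem:hier} have polynomial Turing kernels.

\begin{thebibliography}{99}

\bibitem{BCP} M.~Bodirsky, H.~Chen and M.~Pinsker. The reducts of equality up to primitive positive interdefinability. \emph{J. Symb. Log.} 75(4), 2010. arXiv:0810.2270.

\bibitem{CGIMPS} M.~Carmosino, J.~Gao, R.~Impagliazzo, I.~Mihajlin, R.~Paturi and S.~Schneider. Nondeterministic extensions of the Strong Exponential Time Hypothesis and consequences for non-reducibility. In \emph{Proc. ITCS}, 2016.

\bibitem{CCGGJ} D.~Cohen, J.~Crampton, A.~Gagarin, G.~Gutin and M.~Jones. Iterative plan construction for the workflow satisfiability problem. \emph{J. Artif. Intell. Res.} 51, 2014.

\bibitem{CGGJW} J.~Crampton, A.~Gagarin, G.~Gutin, M.~Jones and M.~Wahlstr\"om. On the workflow satisfiability problem with class-independent constraints. arXiv:1504.03561, 2015.

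\bibitem{CGY} J.~Crampton, G.~Gutin and A.~Yeo. On the parameterized complexity and kernelization of the workflow satisfiability problem. \emph{ACM Trans. Inf. Syst. Secur.} 16(1), 2013.

\bibitem{FG} F.~V.~Fomin and P.~A.~Golovach. Kernelization lower bounds under $\NP\neq\coNP$. arXiv:2612.25558, 2026.

\bibitem{GKW} G.~Gutin, S.~Kratsch and M.~Wahlstr\"om. Polynomial kernels and user reductions for the workflow satisfiability problem. \emph{Algorithmica} 75(2), 2016. arXiv:1409.7261.

\bibitem{GW} G.~Gutin and M.~Wahlstr\"om. Tight lower bounds for the workflow satisfiability problem based on the Strong Exponential Time Hypothesis. \emph{Inf. Process. Lett.} 116(3), 2016.

\bibitem{Haviv} I.~Haviv. Kernelization bounds for constrained coloring. arXiv:2604.21531, 2026.

\bibitem{HKSWW} D.~Hermelin, S.~Kratsch, K.~So{\l}tys, M.~Wahlstr\"om and X.~Wu. A completeness theory for polynomial (Turing) kernelization. \emph{Algorithmica} 71(3), 2015.

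\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63(4), 2001.

\bibitem{VV} L.~G.~Valiant and V.~V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theor. Comput. Sci.} 47, 1986.

\bibitem{WL} Q.~Wang and N.~Li. Satisfiability and resiliency in workflow authorization systems. \emph{ACM Trans. Inf. Syst. Secur.} 13(4), 2010.

\end{thebibliography}

\end{document}
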